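\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NMA}{{\rm NMA}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\eq}{{\mathrm{eq}}}
\newcommand{\ddc}{dd^c}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}

\title[Equidistribution speed for Fekete points: a short proof]{A short proof of the equidistribution speed\\ for Fekete points}
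\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Ma and Nguy\^en showed that the Fekete points of an ample line bundle approach the equilibrium measure at a polynomial rate when the equilibrium weights are H\"older continuous. We give a short proof of their theorem. It yields a better exponent, which does not depend on the H\"older exponent. The main point is an elementary upper bound for Bergman functions, uniform over all Fubini-Study weights of a given degree. The inequalities of Hadamard and Jensen then take the place of the Monge-Amp\`ere energy and of its comparison with volumes of balls of sections.
\end{abstract}

\maketitle

\noindent
{\bf Classification AMS 2020}: 32U15 (32L05, 32A25).

\medskip\noindent
{\bf Keywords:} Fekete points, equilibrium measure, Fubini-Study weight, Bergman function.

\tableofcontents

\noindent
{\bf Notation.} We fix a connected projective manifold $X$ of dimension $n$, an ample line bundle $L$ on $X$, and a smooth Hermitian metric $h_0$ on $L$ with positive first Chern form $\omega_0$. Distances are measured with $\omega_0$. Put $V:=\int_X\omega_0^n$. The Hilbert polynomial of $L$ gives
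$$N_p:=\dim H^0(X,L^p)=Vp^n/n!+O(p^{n-1}).$$
All pointwise norms induced by $h_0$ are written $|\cdot|$. For a section $s$ of $L^p$, a real function $\psi$ (a {\it weight}) and a measure $\mu$, set $|s|_{p\psi}:=|s|e^{-p\psi}$ and $\|s\|^2_{L^2(\mu,p\psi)}:=\int|s|^2_{p\psi}d\mu$.

We use $\ddc:=\frac{\sqrt{-1}}{\pi}\partial\dbar$. A quasi-plurisubharmonic (quasi-p.s.h.) function $\psi$ is {\it $\omega_0$-p.s.h.} if $\omega_\psi:=\omega_0+\ddc\psi\geq0$. An example is $p^{-1}\log|s|$ for a non-zero $s\in H^0(X,L^p)$. For bounded $\omega_0$-p.s.h.\ $\psi$, the Bedford-Taylor product \cite{BT82} defines a probability measure $\NMA(\psi):=V^{-1}\omega_\psi^n$. We put $\mu^0:=\NMA(0)$. Open Euclidean balls are written $\B(b,r)$. All constants, including those hidden in $\lesssim$ and $O(\cdot)$, are allowed to depend on $X,L,h_0$.

\section{Introduction}

Consider a non-pluripolar compact set $K\subset\C^n$ and a basis $e_1,\ldots,e_N$ of the polynomials of degree at most $p$. Points $x_1,\ldots,x_N$ of $K$ which maximize $|\det(e_i(x_j))|$ are called {\it Fekete points}, and the uniform probability measure $\mu_p$ on them is a {\it Fekete measure of order $p$}. Berman, Boucksom and Witt Nystr\"om \cite{BBW} proved that $\mu_p$ tends to the equilibrium measure $\mu_\eq(K):=(\ddc V_K^*)^n$, where $V_K^*$ is the pluricomplex Green function of $K$. Dinh, Ma and Nguy\^en \cite{DMN} then obtained a rate of convergence. This note gives a simpler proof of their result. In $\C^n$ it leads to the following estimate, to be compared with the rate $p^{-\gamma/36+\epsilon}$ of \cite[Theorem 1.1]{DMN}.

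\begin{theorem}\label{th_Cn}
Assume that $K\subset\C^n$ is the closure of a non-empty bounded open set with $\Cc^2$ boundary, and let $0<\gamma\leq2$. There is $c>0$ such that
$$|\langle\mu_p-\mu_\eq(K),v\rangle|\leq c\,\|v\|_{\Cc^\gamma}\Big(\frac{\log p}{p}\Big)^{\gamma/6}$$
for all $p>1$, all Fekete measures $\mu_p$ of order $p$ and all $v\in\Cc^\gamma(\C^n)$.
\end{theorem}

The main theorem concerns line bundles. We recall its setting from \cite{BB,DMN}.

\begin{definition}
A {\it weighted compact set} $(K,\phi)$ consists of a non-pluripolar compact set $K\subset X$ and a continuous real function $\phi$ on $K$. Its {\it equilibrium weight} $P_K\phi$ is the upper semi-continuous regularization of
$$\phi_K:=\sup\big\{w:\ w \text{ is $\omega_0$-p.s.h. on } X,\ w\leq\phi\text{ on }K\big\}.$$
This is a bounded $\omega_0$-p.s.h.\ function, and $\mu_\eq(K,\phi):=\NMA(P_K\phi)$ is the {\it equilibrium measure}. The pair $(K,\phi)$ is {\it regular} if $P_K\phi=\phi_K$, or equivalently if $P_K\phi\leq\phi$ on $K$. The set $K$ is {\it $(\Cc^\alpha,\Cc^{\alpha'})$-regular} if $(K,\phi)$ is regular for all $\phi\in\Cc^\alpha(K)$, and $P_K\phi$ stays bounded in $\Cc^{\alpha'}(X)$ when $\phi$ stays bounded in $\Cc^\alpha(K)$.
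\end{definition}

\begin{definition}
Given a basis $S=(s_1,\ldots,s_{N_p})$ of $H^0(X,L^p)$ and $P=(x_1,\ldots,x_{N_p})$, put
$$|\det S(P)|_{p\phi}:=|\det(s_i(x_j))|\,e^{-p\phi(x_1)-\cdots-p\phi(x_{N_p})}.$$
If $P$ maximizes this function on $K^{N_p}$, then $\mu_p:=N_p^{-1}\sum_j\delta_{x_j}$ is a {\it Fekete measure of order $p$} for $(K,\phi)$. The choice of $S$ is irrelevant, since a change of basis multiplies the determinant by a constant.
\end{definition}

For probability measures $\mu,\mu'$ on $X$, let $\dist_\gamma(\mu,\mu')$ be the supremum of $|\langle\mu-\mu',v\rangle|$ over the real functions $v$ with $\|v\|_{\Cc^\gamma}\leq1$.

\begin{theorem}\label{th_main}
Let $0<\alpha\leq2$, $0<\alpha'\leq1$ and $0<\gamma\leq2$. Let $K\subset X$ be a non-pluripolar $(\Cc^\alpha,\Cc^{\alpha'})$-regular compact set and let $\phi\in\Cc^\alpha(K)$. There is $c>0$ such that every Fekete measure $\mu_p$ of order $p>1$ for $(K,\phi)$ satisfies
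$$\dist_\gamma\big(\mu_p,\mu_\eq(K,\phi)\big)\leq c\Big(\frac{\log p}{p}\Big)^{\gamma/6}.$$
\end{theorem}

The main theorem of Dinh, Ma and Nguy\^en \cite[Theorem 1.5]{DMN} has the same hypotheses and gives the bound $cp^{-\beta\gamma}(\log p)^{3\beta\gamma}$ with $\beta=\alpha'/(24+12\alpha')$. Since $\beta\leq1/36$, it follows from Theorem \ref{th_main}. The method also gives the corresponding form of \cite[Corollary 1.6]{DMN}, without the H\"older regularity theorem for $P_K\phi$ proved there.

\begin{corollary}\label{cor_K}
The estimate of Theorem \ref{th_main} holds whenever $K$ is the closure of a non-empty open subset of $X$ with $\Cc^2$ boundary (possibly $K=X$) and $\phi\in\Cc^\alpha(K)$ with $0<\alpha<1$.
\end{corollary}

Many other compact sets are now known to be $(\Cc^\alpha,\Cc^{\alpha'})$-regular, by work of Vu \cite{Vu}, N.~C.~Nguyen \cite{Nguyen}, and Ahn and N.~C.~Nguyen \cite{AN}. These papers obtain their rates by applying the theorem of \cite{DMN}, and we know of no other proof of that theorem in its full generality. Rates better than ours are known in two special cases. Lev and Ortega-Cerd\`a \cite{LO} found the optimal rate $p^{-1/2}$ for $\dist_1$ when $K=X$, $\phi$ is smooth and $\omega_\phi>0$. For $n=1$, in the setting of Corollary \ref{cor_K}, Wu \cite{Wu} obtained $(\log p/p)^{1/2}$ for $\dist_2$ from a bosonization formula.

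\smallskip

The proof in \cite{DMN} compares volumes of unit balls of $H^0(X,L^p)$ with the Monge-Amp\`ere energy, by integration along paths of weights. It needs a regularization theorem with control of three derivatives, a Bergman kernel estimate for metrics of small curvature, Bernstein-Markov inequalities, and the differentiability theorem of Berman and Boucksom \cite{BB}. Volumes and energy can also be compared by means of geodesics of metrics and the positivity of direct images, see \cite{Hisamoto} and the references there.

We avoid this comparison altogether. Suppose that a weight $u$ is induced by a projective embedding given by $L^q$. Lelong's submean inequality on the embedded manifold shows that the Bergman function of $L^p$, for the weight $u$ {\it and the measure $\NMA(u)$}, is at most $(1+cq/p)N_p$. No bound on the derivatives or the curvature of $u$ is involved. The inequalities of Hadamard and Jensen turn this into an inequality between $\mu_p$ and $\NMA(u)$. Theorem \ref{th_main} follows on taking a single weight $u$ close to $P_K(\phi+tv)$, where $v$ is the test function. Apart from the asymptotics of $N_p$, its proof quotes only H\"ormander's $L^2$-estimate and basic Bedford-Taylor theory.

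Several ingredients are borrowed. The perturbation $\phi+tv$ comes from \cite{BB,BBW}. The passage from an upper bound on a Bergman function to an $L^1$ bound appears in \cite{Berndtsson,DMN}. Measures whose Bergman function is at most $N_p$ are the optimal measures, whose relation with Fekete points is studied in \cite{BBLW}. Our use of the contact set in the last step is close to the proof of the differentiability theorem given by Lu and V.-D.~Nguyen \cite{LuNguyen}. Section \ref{s_tools} contains the tools, with their sources, and Section \ref{s_Fekete} the proofs of the above statements.

\section{Equilibrium weights, Fubini-Study weights and Bergman functions}\label{s_tools}

\subsection{Equilibrium weights and Monge-Amp\`ere measures}

The two lemmas below are standard, see \cite{BT82,BB,DMN}. We include their short proofs.

\begin{lemma}\label{l_envelope}
Let $(K,\phi)$ be a weighted compact set and $\psi:=P_K\phi$.
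\begin{enumerate}
\item[a)] Every $\omega_0$-p.s.h.\ function $w$ satisfies $w\leq\psi+\sup_K(w-\phi)$ on $X$. Moreover, $\|P_K\phi'-\psi\|_\infty\leq\sup_K|\phi'-\phi|$ for every continuous $\phi'$ on $K$.
\item[b)] If $(K,\phi)$ is regular and $\psi$ is continuous, then $\NMA(\psi)$ is supported by the contact set $\{x\in K:\ \psi(x)=\phi(x)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion a) is immediate from the definition of $\phi_K$. For b), take a small coordinate ball $B$ around a point outside the contact set, and a smooth potential $g$ of $\omega_0$ near $\overline B$. Solve the homogeneous Monge-Amp\`ere equation in $B$ with boundary values $\psi+g$ \cite{BT76}. Subtracting $g$, we get an $\omega_0$-p.s.h.\ function $\widetilde\psi\geq\psi$ which equals $\psi$ outside $B$ and satisfies $\NMA(\widetilde\psi)=0$ in $B$. By the maximum principle, $\widetilde\psi-\psi$ is at most the oscillation of $\psi+g$ on $B$. So if $B$ is small enough, $\widetilde\psi\leq\phi$ on $K$, and hence $\widetilde\psi=\psi$.
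\end{proof}

\begin{lemma}\label{l_CLN}
For bounded $\omega_0$-p.s.h.\ functions $u_1,u_2,w_1,w_2$, we have
$$\big|\langle\NMA(u_1)-\NMA(u_2),w_1-w_2\rangle\big|\leq2n\|u_1-u_2\|_\infty.$$
\end{lemma}

\begin{proof}
Put $T:=\sum_{j=0}^{n-1}\omega_{u_1}^j\wedge\omega_{u_2}^{n-1-j}$. Integration by parts shows that the pairing equals
$$\frac1V\int_X(w_1-w_2)\,\ddc(u_1-u_2)\wedge T=\frac1V\int_X(u_1-u_2)\,(\omega_{w_1}-\omega_{w_2})\wedge T.$$
Each $\omega_{w_i}\wedge T$ is a positive measure of mass $nV$.
\end{proof}

\subsection{Approximation by Fubini-Study weights}

\begin{definition}
Assume that $L^q$ is very ample. A {\it Fubini-Study weight of degree $q$} is a function
$$u=\frac1{2q}\log\big(|\sigma_0|^2+\cdots+|\sigma_m|^2\big),$$
where $(\sigma_0,\ldots,\sigma_m)$ is any basis of $H^0(X,L^q)$. It is smooth and $\omega_0$-p.s.h.
\end{definition}

The next statement is a known form of the approximation theorems of Tian \cite{Tian} and Demailly \cite{De92}, see \cite{DMM} for H\"older weights. The proof is the usual construction of peak sections.

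\begin{proposition}\label{p_approx}
Let $0<a\leq1$ and $A>0$. There are $c>0$ and $q_0$ such that, for every $\omega_0$-p.s.h.\ function $\psi$ with $\|\psi\|_{\Cc^a}\leq A$ and every $q\geq q_0$, some Fubini-Study weight $u$ of degree $q$ satisfies
\begin{equation}\label{e_approx}
\|u-\psi\|_\infty\leq c\,\frac{\log q}{q}\cdot
\end{equation}
\end{proposition}

We use H\"ormander's estimate in the following form \cite{Hormander,De82}. Let $\Ric$ be the first Chern form of the anticanonical bundle for the metric $\omega_0$, and let $w$ be quasi-p.s.h.\ with $q\omega_0+\ddc w+\Ric\geq\omega_0$. If $\theta$ is a smooth $\dbar$-closed $(0,1)$-form with values in $L^q$, then $\dbar\xi=\theta$ has a solution with
\begin{equation}\label{e_Hormander}
\int_X|\xi|^2e^{-2w}d\mu^0\leq C\int_X|\theta|^2e^{-2w}d\mu^0,
\end{equation}
provided that the last integral is finite. The constant $C$ depends only on $n$.

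\begin{proof}[Proof of Proposition \ref{p_approx}]
Define $u$ by a basis which is orthonormal for the norm $\|\cdot\|:=\|\cdot\|_{L^2(\mu^0,q\psi)}$. Then
\begin{equation}\label{e_extremal}
e^{qu(x)}=\max\big\{|\sigma(x)|:\ \sigma\in H^0(X,L^q),\ \|\sigma\|=1\big\}.
\end{equation}
Fix $x\in X$. Take coordinates $z\in\B(0,1)$ centered at $x$ and a holomorphic frame $\e$ of $L$ on this ball with $|\e(x)|_\psi=1$. We obtain them from a fixed finite atlas, by translating the coordinates and multiplying the frames by constants, so the estimates below are uniform in $x$. Put $r:=q^{-1/a}$. Since $\log|\e|_\psi=O(|z|^a)$, we have $1\lesssim|\e^q|_{q\psi}\lesssim1$ on $\B(0,r)$.

For a holomorphic section $\sigma=f\e^q$, the submean inequality gives
\begin{equation}\label{e_submean}
|f(0)|^2\lesssim r^{-2n}\int_{\B(0,r)}|f|^2d\Leb\lesssim r^{-2n}\|\sigma\|^2.
\end{equation}
As $|f(0)|=|\sigma(x)|_{q\psi}$, we deduce from \eqref{e_extremal} that $u(x)\leq\psi(x)+O(q^{-1}\log q)$.

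For the lower bound, fix a smooth function $0\leq\chi\leq1$ with compact support in $\B(0,1)$ and equal to $1$ on $\B(0,1/2)$. The function $\ell:=n\chi(z)\log|z|\leq0$, extended by zero, satisfies $q_1\omega_0+\ddc\ell+\Ric\geq\omega_0$ for some $q_1$ independent of $x$. So for $q\geq q_1$ we can apply \eqref{e_Hormander} with
$$w:=(q-q_1)\psi+\ell,\qquad\theta:=\dbar\tau,\qquad\tau:=\chi(z/r)\,\e^q.$$
The form $\theta$ is supported in $\{r/2\leq|z|\leq r\}$, where $|\theta|_{q\psi}\lesssim r^{-1}$ and $e^{-2\ell}\lesssim r^{-2n}$. As $q_1\psi$ is bounded, the solution $\xi$ satisfies
$$\|\xi\|^2\leq\int_X|\xi|^2_{q\psi}e^{-2\ell}d\mu^0\lesssim r^{-2}.$$
Near $x$, the section $\xi$ is holomorphic and $e^{-2\ell}=|z|^{-2n}$ is not integrable, so $\xi(x)=0$. Thus $\sigma:=\tau-\xi$ is holomorphic, $|\sigma(x)|_{q\psi}=1$ and $\|\sigma\|\lesssim r^{-1}$. By \eqref{e_extremal}, $u(x)\geq\psi(x)-O(q^{-1}\log q)$.
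\end{proof}

\subsection{A uniform bound for Bergman functions}

Let $u$ be a Fubini-Study weight, and let $(s_1,\ldots,s_{N_p})$ be an orthonormal basis of $H^0(X,L^p)$ for the norm of $L^2(\NMA(u),pu)$. The associated {\it Bergman function} is
$$\rho_p(u)(x):=\sum_i|s_i(x)|^2_{pu}=\max\big\{|s(x)|^2_{pu}:\ \|s\|_{L^2(\NMA(u),pu)}=1\big\}.$$
Its mean value with respect to $\NMA(u)$ is $N_p$. The following result shows that its maximum is hardly larger when $q\ll p$.

\begin{theorem}\label{th_Bergman}
For every Fubini-Study weight $u$ of degree $q$, we have
$$\rho_p(u)\leq\frac{V}{n!}\,(p+2nq)^n.$$
\end{theorem}

We need a Gaussian form of the classical submean inequality on complex submanifolds, which goes back to Lelong's monotonicity formula \cite{Lelong}. It is analogous to the heat kernel comparison for minimal submanifolds in \cite{CLY}. Let $\kappa:=\frac12\ddc|z|^2$ on $\C^m$.

\begin{lemma}\label{l_Lelong}
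Let $Y\subset\C^m$ be a closed complex submanifold of dimension $n$ containing $0$, and let $F\geq0$ be a continuous p.s.h.\ function on $Y$. Assume that
$$J(\lambda):=\lambda^n\int_YFe^{-\lambda|z|^2}\kappa^n$$
is finite for all $\lambda>0$. Then $J(\lambda)\geq n!\,F(0)$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
The Laplacian of the metric induced on $Y$ by the Euclidean metric is given by $(\Delta f)\kappa^n=2n\,\ddc f\wedge\kappa^{n-1}$. So on $Y$ we have $\Delta F\geq0$, $\Delta|z|^2=4n$ and $\big|\nabla|z|^2\big|\leq2|z|$. Hence
$$0\leq\int_YF\,\Delta\big(e^{-\lambda|z|^2}\big)\kappa^n\leq4\lambda\int_YF\,(\lambda|z|^2-n)\,e^{-\lambda|z|^2}\kappa^n=-4\lambda^{2-n}J'(\lambda).$$
For the first inequality, test $\Delta F\geq0$ on $\chi(|z|^2/R)e^{-\lambda|z|^2}$, where $\chi$ is a cut-off function, and let $R\to\infty$. The finiteness of $J$ justifies this limit and the differentiation under the integral. Thus $J$ is non-increasing.

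Near $0$, the manifold $Y$ is a graph over its tangent space. Rescaling by $\sqrt\lambda$ and using Fatou's lemma, we get
$$\liminf_{\lambda\to\infty}J(\lambda)\geq F(0)\int_{\C^n}e^{-|z|^2}\kappa^n=n!\,F(0).$$
The lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th_Bergman}]
Fix $x\in X$ and $s\in H^0(X,L^p)$ with $\|s\|_{L^2(\NMA(u),pu)}=1$. A unitary change of the basis $(\sigma_0,\ldots,\sigma_m)$ does not affect $u$, so we may assume that $\sigma_1(x)=\cdots=\sigma_m(x)=0$. The map $z:=(\sigma_1/\sigma_0,\ldots,\sigma_m/\sigma_0)$ identifies $\{\sigma_0\neq0\}$ with a closed submanifold $Y$ of $\C^m$, and $x$ with $0$. On $Y$, the quotient $s^q/\sigma_0^p$ is a holomorphic function, so $F:=|s^q/\sigma_0^p|^{2/q}$ is continuous and p.s.h. Moreover,
$$|s|^2_{pu}=F\,(1+|z|^2)^{-p/q}\qquad\text{and}\qquad q\,\omega_u=\tfrac12\ddc\log(1+|z|^2)\geq(1+|z|^2)^{-2}\kappa.$$
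With $\lambda:=p/q+2n$, it follows that
$$q^nV=\int_X|s|^2_{pu}(q\,\omega_u)^n\geq\int_YF\,(1+|z|^2)^{-\lambda}\kappa^n\geq\int_YFe^{-\lambda|z|^2}\kappa^n\geq\frac{n!}{\lambda^n}\,F(0).$$
The last step is Lemma \ref{l_Lelong}, whose finiteness hypothesis follows from the first inequality in this chain. Since $F(0)=|s(x)|^2_{pu}$ and $q\lambda=p+2nq$, the theorem is proved.
\end{proof}

\section{Speed of equidistribution}\label{s_Fekete}

\subsection{Main estimate for Fekete measures}

\begin{proposition}\label{p_key}
There are $c>0$ and $p_0$, depending only on $X$ and $L$, with the following property. Let $(K,\phi)$ be a weighted compact set, $\psi:=P_K\phi$, and $\mu_p$ a Fekete measure of order $p\geq p_0$. Then every Fubini-Study weight $u$ of degree $q\leq p$ satisfies
$$\langle\mu_p,\phi-u\rangle\leq\langle\NMA(u),\psi-u\rangle+\frac cp\big(1+q\|\psi-u\|_\infty\big).$$
\end{proposition}

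\begin{proof}
Write $N:=N_p$, $\nu:=\NMA(u)$ and $\rho:=\rho_p(u)$. By Theorem \ref{th_Bergman} and the asymptotics of $N_p$, we have $\rho\leq(1+\eta)N$ for a number $0<\eta\lesssim q/p$. The probability measure $\Bc:=N^{-1}\rho\,\nu$ therefore satisfies $\Bc-\nu\leq\eta\nu$. As $\Bc-\nu$ has total mass zero, its total variation is at most $2\eta$.

Let $S=(s_1,\ldots,s_N)$ be an orthonormal basis for $L^2(\nu,pu)$, and let $P=(x_1,\ldots,x_N)$ be the configuration defining $\mu_p$. Hadamard's inequality gives $|\det S(P)|^2_{pu}\leq\prod_j\rho(x_j)$. Hence
\begin{equation}\label{e_Hadamard}
|\det S(P)|^2_{p\phi}\leq(1+\eta)^NN^N\exp\big(-2pN\langle\mu_p,\phi-u\rangle\big).
\end{equation}

We now bound the same quantity from below. Lemma \ref{l_envelope}\,a), applied to $p^{-1}\log|s|$, shows that $\sup_X|s|_{p\psi}\leq\sup_K|s|_{p\phi}$ for $s\in H^0(X,L^p)$. Using this for one variable at a time, and then the maximality of $P$, we get
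\begin{equation}\label{e_max}
|\det S|_{p\psi}\leq|\det S(P)|_{p\phi}\quad\text{on }X^N.
\end{equation}
Expanding the determinant and using orthonormality, we also have
$$\int_{X^{N-1}}|\det S(y_1,\ldots,y_N)|^2_{pu}\,d\nu(y_2)\cdots d\nu(y_N)=(N-1)!\,\rho(y_1).$$
So $\Pi:=\frac1{N!}|\det S|^2_{pu}\,\nu^{\otimes N}$ is a probability measure on $X^N$, and by symmetry all its marginals equal $\Bc$. By \eqref{e_max} and Jensen's inequality,
\begin{equation}\label{e_Jensen}
\begin{split}
|\det S(P)|^2_{p\phi}\geq\int|\det S|^2_{p\psi}\,d\nu^{\otimes N}&=N!\int e^{-2p\sum_j(\psi-u)(y_j)}d\Pi\\
&\geq N!\exp\big(-2pN\langle\Bc,\psi-u\rangle\big).
\end{split}
\end{equation}
Since $N^N\leq e^NN!$, inequalities \eqref{e_Hadamard} and \eqref{e_Jensen} yield
$$\langle\mu_p,\phi-u\rangle\leq\langle\Bc,\psi-u\rangle+\frac{1+\eta}{2p}\cdot$$
Replacing $\Bc$ by $\nu$ costs at most $2\eta\|\psi-u\|_\infty$.
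\end{proof}

\subsection{Proofs of the main results and remarks}

\begin{proof}[Proof of Theorem \ref{th_main}]
Since $\dist_\gamma$ is bounded, we may assume that $p$ is large. Put
$$t:=\Big(\frac{\log p}{p}\Big)^{1/3}\quad\text{and}\quad q:=\lceil tp\rceil\leq p,\qquad\text{so that}\qquad\frac{\log q}{q}\leq t^2,\quad\frac qp\leq2t,\quad\frac1p\leq t^2.$$
Let $v$ be a real function on $X$ with $\|v\|_{\Cc^2}\leq1$. The constants below do not depend on $v$, $p$ or $\mu_p$. Define
$$\psi:=P_K\phi\qquad\text{and}\qquad\psi_t:=P_K(\phi+tv).$$
Lemma \ref{l_envelope}\,a) gives $\|\psi_t-\psi\|_\infty\leq t$. Since $\alpha\leq2$, the weights $\phi+tv$ are bounded in $\Cc^\alpha(K)$, so the $\psi_t$ are bounded in $\Cc^{\alpha'}(X)$. By Proposition \ref{p_approx}, there is a Fubini-Study weight $u$ of degree $q$ with $\|u-\psi_t\|_\infty\lesssim t^2$.

Apply Proposition \ref{p_key} to this $u$. As $\|\psi-u\|_\infty\lesssim t$, the error term there is $O(t^2)$. Replace $u$ by $\psi_t$, first in the integrands and then, by Lemma \ref{l_CLN}, in the measure. We obtain
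\begin{equation}\label{e_final}
\langle\mu_p,\phi-\psi_t\rangle\leq\langle\NMA(u),\psi-\psi_t\rangle+O(t^2)\leq\langle\NMA(\psi_t),\psi-\psi_t\rangle+O(t^2).
\end{equation}
By regularity, $\psi\leq\phi$ and $\psi_t\leq\phi+tv$ on $K$. By Lemma \ref{l_envelope}\,b), the support of $\NMA(\psi_t)$ lies in $K$, and $\psi_t=\phi+tv$ there. Thus $\phi-\psi_t\geq-tv$ on the support of $\mu_p$, while $\psi-\psi_t\leq-tv$ on the support of $\NMA(\psi_t)$. Inserting this in \eqref{e_final} and dividing by $t$, we find
$$\langle\NMA(\psi_t)-\mu_p,v\rangle\lesssim t.$$
A fixed small multiple of $v$ is $\omega_0$-p.s.h. So Lemma \ref{l_CLN}, with $w_2=0$, also gives
$$\langle\NMA(\psi)-\NMA(\psi_t),v\rangle\lesssim t.$$
Adding the last two inequalities, and arguing in the same way with $-v$, we conclude that $\dist_2(\mu_p,\mu_\eq(K,\phi))\lesssim t$. This is the theorem for $\gamma=2$.

Finally, let $\gamma<2$ and $\|v\|_{\Cc^\gamma}\leq1$. A partition of unity and convolution with a radial kernel give functions $v_\epsilon$ with $\|v-v_\epsilon\|_\infty\lesssim\epsilon^\gamma$ and $\|v_\epsilon\|_{\Cc^2}\lesssim\epsilon^{\gamma-2}$. Hence $|\langle\mu_p-\mu_\eq(K,\phi),v\rangle|\lesssim\epsilon^\gamma+t\epsilon^{\gamma-2}$, and it remains to take $\epsilon:=t^{1/2}$.
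\end{proof}

The proof of the main theorem is complete. For sets with $\Cc^2$ boundary we use in addition the one-point case of the Ohsawa-Takegoshi theorem \cite{OT}, as in \cite{De92}. It says that if $\varphi$ is p.s.h.\ on $\B(0,1)\subset\C^n$ and $\varphi(0)=0$, then there is a holomorphic function $f$ on this ball with $f(0)=1$ and $\int|f|^2e^{-\varphi}d\Leb\leq C$, where $C$ depends only on $n$.

\begin{proof}[Proof of Corollary \ref{cor_K}]
Let $\phi$ range over a bounded subset of $\Cc^\alpha(K)$. We show that $(K,\phi)$ is regular and that $\psi:=P_K\phi$ admits approximations \eqref{e_approx} with uniform constants. In particular $\psi$ is then continuous. These are the only consequences of the hypothesis on $K$ that were used in the proof of Theorem \ref{th_main}. We keep the notation of the proof of Proposition \ref{p_approx}, and note that $\psi$ is uniformly bounded by Lemma \ref{l_envelope}\,a).

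Let $x\in K$, and normalize the frame by $|\e(x)|_\phi=1$. The function $G:=-\log|\e|_\psi$ is bounded and p.s.h.\ on $\B(0,1)$, and $G=\psi-\phi(x)+O(|z|)$. Since the boundary is $\Cc^2$, there is $0<r_0<1/4$, independent of $x$, such that for each $0<r\leq r_0$ the set $K$ contains a ball $\B(b,r)$ with $|b|\leq r$. As $\psi\leq\phi$ in the interior of $K$, we have $G\leq O(r^\alpha)$ on this ball. The supremum of $G$ on $\B(b,R)$ is a bounded convex function of $\log R$ for $R\leq1/2$, so it increases by $O(r)$ between $R=r$ and $R=r+r^2$. Hence $G\leq O(r^\alpha)$ on $\B(0,r^2)$ for all $r\leq r_0$, that is,
$$G(z)\leq O(|z|^{\alpha/2}).$$
Taking $z=0$ gives $\psi(x)\leq\phi(x)$, so $(K,\phi)$ is regular. We also get $|\e^q|_{q\psi}\gtrsim1$ on the ball of radius $q^{-2/\alpha}$. So \eqref{e_submean} holds with this radius, and now $|f(0)|=|\sigma(x)|_{q\phi}$. Thus $u\leq\phi+O(q^{-1}\log q)$ on $K$. By Lemma \ref{l_envelope}\,a), $u\leq\psi+O(q^{-1}\log q)$ on $X$.

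For the lower bound, let $x\in X$ and normalize the frame by $|\e(x)|_\psi=1$. Let $f$ be given by the Ohsawa-Takegoshi theorem for $\varphi:=-2q\log|\e|_\psi$, and put $\tau:=\chi(z)f\e^q$. Both $\|\tau\|$ and $\int|\dbar\tau|^2_{q\psi}e^{-2\ell}d\mu^0$ are uniformly bounded. As before, \eqref{e_Hormander} gives a holomorphic section $\sigma=\tau-\xi$ with $|\sigma(x)|_{q\psi}=1$ and $\|\sigma\|\lesssim1$. Hence $u(x)\geq\psi(x)-O(1/q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_Cn}]
Take $X=\P^n$, $L=\mathcal O(1)$ with the Fubini-Study metric, and $\phi:=-\frac12\log(1+|z|^2)$. Sections of $L^p$ are then polynomials of degree at most $p$, the norm $|\cdot|_{p\phi}$ is their modulus, and $P_K\phi=V_K^*+\phi$ on $\C^n$. Apply Corollary \ref{cor_K}, after multiplying $v$ by a fixed cut-off function equal to $1$ near $K$.
\end{proof}

\begin{remark}
For $K=X$ and a $\Cc^3$ weight with $\omega_\phi>0$, the bound $p^{-\gamma/12}(\log p)^{\gamma/4}$ is proved for $0<\gamma\leq3$ in \cite[Theorem 1.7]{DMN}. This also follows from Corollary \ref{cor_K}. For $\gamma\leq2$ it is immediate, and for $2<\gamma\leq3$ we use $\dist_\gamma\lesssim\dist_2\lesssim(\log p/p)^{1/3}$.
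\end{remark}

\end{document}
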